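\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\Rd}{R_\delta}
\newcommand{\bR}{\bar{R}_\delta}
\newcommand{\bbR}{\bar{\bar{R}}_\delta}
\newcommand{\Kd}{K_\delta}
\newcommand{\bK}{\bar{K}_\delta}
\newcommand{\bbK}{\bar{\bar{K}}_\delta}
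\newcommand{\bw}{\bar{w}_\delta}
\newcommand{\bbw}{\bar{\bar{w}}_\delta}
\newcommand{\Ld}{\mathcal{L}_\delta}
\newcommand{\Gd}{\mathcal{G}_\delta}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rbd}{r_{\mathrm{bd}}}
\newcommand{\un}{\frac{\partial u}{\partial\n}}

\title{A short proof of $H^1$ convergence for a nonlocal diffusion model\\ with Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the well-posedness and first order $H^1$ convergence of the nonlocal Dirichlet model of Wang and Shi. Stability follows from the triangle inequality for translations. Consistency follows from splitting one Taylor remainder into its symmetric and antisymmetric parts. No earlier result on nonlocal operators is used. Since only two derivatives of the local solution appear, the convergence rates hold for source terms in $L^2$ instead of $H^1$, and the uniform $H^1$ bound becomes a corollary of the error estimate.
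\end{abstract}

\section{Introduction}

Nonlocal diffusion models replace the Laplacian by an integral operator with a small horizon $\delta$. They arise in peridynamics, in meshless methods and in learning on point clouds; see \cite{Du}. On a bounded domain, their accuracy depends on how the boundary condition is imposed. Volume constraints \cite{DGLZ} prescribe the solution on a collar around the domain. The point integral method \cite{LSS,SS} keeps the data on the boundary itself, but it involves the normal derivative and so is best suited to Neumann problems.

We are concerned with the Dirichlet problem
\begin{equation}\label{eq:poisson}
-\Delta u=f\quad\text{in }\Omega,\qquad u=b\quad\text{on }\pO .
\end{equation}
Wang and Shi \cite{WS} represent the normal derivative by a second unknown $v_\delta$ and arrive at the system
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\Ld u_\delta-\Gd v_\delta&=\bK f&&\text{in }\Omega,\\
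\delta^{-2}\big(\bw b-\bK u_\delta\big)-2\bbw v_\delta&=\bbK f&&\text{on }\pO .
\end{aligned}\right.
\end{equation}
It is built from three kernels $\Rd,\bR,\bbR$, defined in Section~\ref{sec:prelim}. We write $\Kd g(\x)=\int_\Omega\Rd(\x,\y)g(\y)\dd\y$, define $\bK$ and $\bbK$ likewise from $\bR$ and $\bbR$, and set
\begin{gather*}
\Ld p(\x)=\frac1{\delta^2}\int_\Omega\Rd(\x,\y)(p(\x)-p(\y))\dd\y,\qquad
\Gd v(\x)=2\int_\pO\bR(\x,\y)v(\y)\dd S_\y,\\
w_\delta=\Kd1,\qquad \bw=\bK1,\qquad \bbw(\x)=\int_\pO\bbR(\x,\y)\dd S_\y .
\end{gather*}

The main result of \cite{WS} is that, for $b=0$ and $f\in H^1(\Omega)$, this system is well posed, $u_\delta$ converges at rate $\delta$ in $H^1(\Omega)$, and $v_\delta$ converges at rate $\delta^{1/2}$ in $L^2(\pO)$. The proof imports four estimates from \cite{LSS,SS}: a comparison of energies with different horizons, a gradient bound for smoothed functions, a decomposition of the truncation error for $u\in H^3(\Omega)$, and a bound for its boundary layer part. It also needs a computation in boundary charts and a separate a priori $H^1$ estimate. Later analyses of related models \cite{MS1,MS2} reuse tools from this list and likewise assume at least $H^3$ regularity.

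Our contribution is a proof that imports none of these estimates. It has three steps.
\begin{enumerate}
\item The energy controls the translations of a function extended by zero. Long translations give coercivity, and short ones later give the gradient estimate.
\item By Green's formula, the interior truncation error is expressed through a first order Taylor remainder. The antisymmetric part of the remainder pairs with differences of the test function, and what is left vanishes outside a boundary layer. Each piece gains a factor $\delta$ from the energy of the test function, so no third derivative of $u$ is needed.
\item Differentiating the error equation once turns the energy estimate into the $H^1$ estimate.
\end{enumerate}

Several ideas are borrowed. The elimination of $v_\delta$, the energy, and the recovery of the gradient from the equation are those of \cite{WS}. The last of these and the use of Green's formula go back to \cite{LSS,SS}. Control of long interactions by short ones appears in \cite{SS,AABPT}; we prove the version we need by a midpoint argument. The use of subadditivity of translations follows \cite{BBM}. Translation estimates for zero extensions and the pairing of antisymmetric flux errors with differences are familiar from finite volume methods \cite{EGH}. The closest recent work is that of Han, Scott and Tian \cite{HST}. They measure the residual in the dual energy norm and use cancellation and boundary layer estimates to obtain energy and $L^2$ rates for $H^2$ solutions. Their models, which have exterior data or a horizon vanishing at the boundary, differ from \eqref{eq:model}.

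Section~\ref{sec:prelim} fixes the assumptions and lists the classical facts we use. The theorems are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:wellposed} and~\ref{sec:convergence}, and Section~\ref{sec:conclusion} concludes. An appendix removes the usual restriction to small horizons.

\section{Preliminaries}\label{sec:prelim}

We keep the hypotheses of \cite{WS}.

\begin{assumption}[Domain]\label{as:domain}
$\Omega\subset\RR^n$ is a bounded connected open set with $C^2$ boundary and outward unit normal $\n$.
\end{assumption}

\begin{assumption}[Kernel]\label{as:kernel}
The function $R:[0,\infty)\to[0,\infty)$ is $C^1$ on $[0,1]$, vanishes on $(1,\infty)$, and satisfies $R\ge\gamma_0>0$ on $[0,\frac12]$.
\end{assumption}

A jump of $R$ at $1$ is allowed. Put $\bar R(r)=\int_r^\infty R(s)\dd s$ and $\bar{\bar R}(r)=\int_r^\infty\bar R(s)\dd s$. For $\tilde R\in\{R,\bar R,\bar{\bar R}\}$, let
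\[
\tilde R_\delta(\x,\y)=\alpha_n\delta^{-n}\tilde R\Big(\frac{|\x-\y|^2}{4\delta^2}\Big),
\]
where $\alpha_n>0$ is a normalizing constant. The kernels $\bR$ and $\bbR$ are Lipschitz, and
\begin{equation}\label{eq:kernel}
\nabla_\y\bR=\frac{\x-\y}{2\delta^2}\Rd,\qquad \nabla_\y\bbR=\frac{\x-\y}{2\delta^2}\bR .
\end{equation}
Kernels written without arguments are evaluated at $(\x,\y)$. We denote the norm and inner product of $L^2(\Omega)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and add the subscript $\partial$ for $L^2(\pO)$. Constants $c,C>0$ depend only on $\Omega$ and the kernel.

Three classical results on Sobolev spaces are used.
\begin{itemize}
\item There is a bounded extension operator $H^2(\Omega)\to H^2(\RR^n)$ \cite[Theorem 7.25]{GT}.
\item If $b=0$ and $f\in L^2(\Omega)$, the weak solution of \eqref{eq:poisson} satisfies $\|u\|_{H^2(\Omega)}\le C\|f\|$ \cite[Theorems 8.3 and 8.12]{GT}.
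\item For $g\in H^1(\Omega)$ and $0<\delta<1$, we have the trace inequality \cite[Theorem 1.5.1.10]{Gr}
\begin{equation}\label{eq:trace}
\|g\|_\partial\le C\delta^{-1/2}\big(\|g\|+\delta\|\nabla g\|\big).
\end{equation}
\end{itemize}
We also use the elementary geometry of a compact $C^2$ boundary. The normal $\n$ is Lipschitz, and for $\x\in\overline\Omega$, $\z\in\pO$ and $0<t\le t_0(\Omega)$,
\begin{gather}
|\Omega\cap B(\x,t)|\ge ct^n,\qquad ct^{n-1}\le S(\pO\cap B(\z,t))\le Ct^{n-1},\label{eq:measure}\\
(\x-\z)\cdot\n(\z)\le C|\x-\z|^2.\label{eq:ball}
\end{gather}
The last inequality is the uniform exterior ball condition.

As in \cite{WS}, the analysis is carried out for $\delta\le\delta_0$, where $\delta_0=\delta_0(\Omega)<1$ is small. This is assumed in the next proposition and throughout Sections~\ref{sec:wellposed} and~\ref{sec:convergence}.

\begin{proposition}\label{prop:basic}
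We have $c\le w_\delta,\bw\le C$ on $\overline\Omega$ and $c/\delta\le\bbw\le C/\delta$ on $\pO$. For $g\in L^2(\Omega)$ and $v\in L^2(\pO)$,
\begin{equation}\label{eq:ops}
\|\bK g\|+\delta\|\nabla\bK g\|+\delta^{1/2}\|\bbK g\|_\partial\le C\|g\|,\qquad
\|\nabla\Gd v\|\le C\delta^{-3/2}\|v\|_\partial .
\end{equation}
\end{proposition}

\begin{proof}
The three kernels are at least $c\delta^{-n}$ for $|\x-\y|\le\delta$, so \eqref{eq:measure} gives the lower bounds. Let $k$ be one of them, or $\delta|\nabla_\x\bR|$. Then $0\le k\le C\delta^{-n}$, and $k=0$ for $|\x-\y|>2\delta$. Hence its integral in either variable is at most $C$ over $\Omega$ and, by \eqref{eq:measure}, at most $C/\delta$ over $\pO$. This gives the upper bounds, and \eqref{eq:ops} follows by integrating $(\int k|g|)^2\le\int k\int kg^2$.
\end{proof}

\section{Main Results}\label{sec:main}

Under Assumptions~\ref{as:domain} and~\ref{as:kernel}, the following hold for every $\delta>0$, with $C$ independent of $\delta$.

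\begin{theorem}[Well-Posedness]\label{thm:wellposed}
For $f\in L^2(\Omega)$ and $b\in L^2(\pO)$, the system \eqref{eq:model} has exactly one solution $(u_\delta,v_\delta)\in L^2(\Omega)\times L^2(\pO)$, and $u_\delta\in H^1(\Omega)$. If $b=0$, then
\begin{equation}\label{eq:apriori}
\|u_\delta\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

\begin{theorem}[Convergence]\label{thm:convergence}
If $u\in H^2(\Omega)$ solves \eqref{eq:poisson} and $(u_\delta,v_\delta)$ solves \eqref{eq:model}, then
\[
\|u-u_\delta\|_{H^1(\Omega)}\le C\delta\|u\|_{H^2(\Omega)},\qquad
\Big\|\un-v_\delta\Big\|_{L^2(\pO)}\le C\delta^{1/2}\|u\|_{H^2(\Omega)}.
\]
In particular, for $b=0$ and any $f\in L^2(\Omega)$, both bounds hold with $\|f\|_{L^2(\Omega)}$ in place of $\|u\|_{H^2(\Omega)}$.
\end{theorem}

\begin{remark}
These statements contain the two theorems of \cite[Section 3]{WS}, where $b=0$ and the errors are bounded in terms of $\|f\|_{H^1(\Omega)}$. The proof there ends with the estimate $\|u\|_{H^3(\Omega)}\le C\|f\|_{H^1(\Omega)}$, whose standard form asks for more than a $C^2$ boundary. Here $C^2$ is enough.
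\end{remark}

The proofs rest on one coercivity estimate (Proposition~\ref{prop:coercive}) and one consistency estimate (Proposition~\ref{prop:consistency}). The bound \eqref{eq:apriori} is not used along the way, and we deduce it from Theorem~\ref{thm:convergence} at the end. The range $\delta>\delta_0$, which plays no role in the local limit, is treated in Appendix~\ref{app:large}.

\section{\texorpdfstring{Well-Posedness (Theorem~\ref{thm:wellposed})}{Well-Posedness}}\label{sec:wellposed}

\subsection{Existence and uniqueness}

The second equation of \eqref{eq:model} says that
\begin{equation}\label{eq:v}
v_\delta=\frac{\bw b-\bK u_\delta-\delta^2\bbK f}{2\delta^2\bbw}.
\end{equation}
The first equation then becomes $A_\delta u_\delta=F$, where
\begin{equation}\label{eq:A}
A_\delta p=\Ld p+\Gd\Big(\frac{\bK p}{2\delta^2\bbw}\Big),\qquad
F=\bK f+\Gd\Big(\frac{\bw b-\delta^2\bbK f}{2\delta^2\bbw}\Big).
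\end{equation}
Since $\langle\Gd v,p\rangle=2\langle v,\bK p\rangle_\partial$, the associated energy is
\[
E(p)^2:=\langle A_\delta p,p\rangle
=\frac1{2\delta^2}\int_\Omega\int_\Omega\Rd\,(p(\x)-p(\y))^2\dd\x\dd\y
+\frac1{\delta^2}\int_\pO\frac{(\bK p)^2}{\bbw}\dd S .
\]
In particular,
\begin{equation}\label{eq:Kp}
\|\bK p\|_\partial\le C\delta^{1/2}E(p).
\end{equation}
Let $\Omega_{2\delta}=\{\x\in\Omega:\operatorname{dist}(\x,\pO)\le2\delta\}$ be the boundary layer.

\begin{proposition}[Coercivity]\label{prop:coercive}
Let $p\in L^2(\Omega)$ be extended by zero to $\RR^n$. Then
\begin{align}
\|p\|_{L^2(\Omega_{2\delta})}&\le C\delta E(p),\label{eq:layer}\\
\omega(\h):=\|p-p(\cdot-\h)\|_{L^2(\RR^n)}&\le C(|\h|+\delta)E(p)\qquad\text{for all }\h\in\RR^n,\label{eq:shift}\\
\|p\|&\le CE(p).\label{eq:poincare}
\end{align}
\end{proposition}

\begin{proof}
\emph{Enlarging the horizon.} Let $D(t)$ be the integral of $(p(\x)-p(\y))^2$ over the pairs $\x,\y\in\Omega$ with $|\x-\y|<t$. We claim that $D(3t/2)\le CD(t)$ for small $t$.

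Take $\x,\y\in\Omega$ with $|\x-\y|<3t/2$. Let $\mm$ be their midpoint and $\z$ a point of $\overline\Omega$ nearest to $\mm$, so that $|\x-\z|,|\y-\z|<3t/2$. If $\z\ne\mm$, then $\z\in\pO$, and \eqref{eq:ball} applied to $\x$ and $\y$ gives
\[
|\mm-\z|=(\mm-\z)\cdot\n(\z)\le Ct^2\le t/8 .
\]
In either case, every $\bs\in\Omega\cap B(\z,t/8)$ lies within distance $t$ of both $\x$ and $\y$. This set has volume at least $ct^n$, so
\[
(p(\x)-p(\y))^2\le Ct^{-n}\int_{\Omega\cap B(\x,t)\cap B(\y,t)}\big[(p(\x)-p(\bs))^2+(p(\bs)-p(\y))^2\big]\dd\bs .
\]
Integrating in $\x$ and $\y$ proves the claim. Since $(3/2)^4>5$, and $\Rd\ge c\delta^{-n}$ for $|\x-\y|<\delta$, we obtain
\begin{equation}\label{eq:D}
D(5\delta)\le CD(\delta)\le C\delta^{n+2}E(p)^2 .
\end{equation}

\emph{The boundary layer.} For $\x\in\Omega_{2\delta}$ and $\z\in\pO\cap B(\x,3\delta)$, we have
\[
\bw(\z)p(\x)=\bK p(\z)+\int_\Omega\bR(\z,\y)(p(\x)-p(\y))\dd\y,
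\]
and therefore
\[
p(\x)^2\le C\big(\bK p(\z)\big)^2+C\delta^{-n}\int_{\Omega\cap B(\x,5\delta)}(p(\x)-p(\y))^2\dd\y .
\]
Average over these $\z$, which fill an area of at least $c\delta^{n-1}$, and integrate in $\x$. This gives
\[
\|p\|_{L^2(\Omega_{2\delta})}^2\le C\delta\|\bK p\|_\partial^2+C\delta^{-n}D(5\delta),
\]
and \eqref{eq:layer} follows from \eqref{eq:Kp} and \eqref{eq:D}.

\emph{Translations.} If $\x\in\Omega$, $\y\notin\Omega$ and $|\x-\y|<2\delta$, then $\x\in\Omega_{2\delta}$. Hence
\[
\int_{|\bk|<2\delta}\omega(\bk)^2\dd\bk\le D(2\delta)+C\delta^n\|p\|_{L^2(\Omega_{2\delta})}^2\le C\delta^{n+2}E(p)^2 .
\]
By the triangle inequality, $\omega(\h)\le\omega(\bk)+\omega(\h-\bk)$. For $|\h|\le\delta$, squaring and averaging over $|\bk|<\delta$ gives $\omega(\h)\le C\delta E(p)$. Any $\h$ is a sum of at most $1+|\h|/\delta$ such vectors, which proves \eqref{eq:shift}. Finally, if $|\h|=1+\operatorname{diam}\Omega$, then $p$ and its translate have disjoint supports. Thus $\omega(\h)=\sqrt2\,\|p\|$, which proves \eqref{eq:poincare}.
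\end{proof}

For fixed $\delta$ the kernels and $1/\bbw$ are bounded, so $A_\delta$ is bounded on $L^2(\Omega)$ and $F\in L^2(\Omega)$. By \eqref{eq:poincare} and the Lax--Milgram theorem, $A_\delta u_\delta=F$ has a unique solution in $L^2(\Omega)$. Then \eqref{eq:v} determines $v_\delta\in L^2(\pO)$.

\subsection{\texorpdfstring{$H^1$ regularity}{H1 regularity}}

The function $\h\mapsto\Rd(\h,0)$ has gradient at most $C\delta^{-n-1}$ in the ball $|\h|<2\delta$, a jump of at most $C\delta^{-n}$ across its boundary, and is zero outside. Its distributional gradient is therefore a vector measure $\mu$, supported in $|\h|\le2\delta$, of total variation at most $C/\delta$. (If $R(1)=0$, then $\mu$ is an ordinary function.) For $g\in L^2(\Omega)$, the function $\Kd g$ is a convolution of the zero extension of $g$. So $\Kd g\in H^1(\Omega)$, and
\begin{equation}\label{eq:mu}
\nabla\Kd g(\x)=\int_{\{\h:\ \x-\h\in\Omega\}}g(\x-\h)\dd\mu(\h)\qquad\text{for a.e. }\x\in\Omega .
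\end{equation}
In particular $w_\delta\in W^{1,\infty}(\Omega)$. The first equation of \eqref{eq:model} can be written as
\begin{equation}\label{eq:solved}
w_\delta u_\delta=\Kd u_\delta+\delta^2\big(\Gd v_\delta+\bK f\big).
\end{equation}
The right side is in $H^1(\Omega)$ and $w_\delta\ge c$, so $u_\delta\in H^1(\Omega)$. This proves Theorem~\ref{thm:wellposed} except for \eqref{eq:apriori}.

\section{\texorpdfstring{Convergence (Theorem~\ref{thm:convergence})}{Convergence}}\label{sec:convergence}

Set $e=u-u_\delta$ in $\Omega$ and $\tilde e=\un-v_\delta$ on $\pO$. By \eqref{eq:model},
\begin{equation}\label{eq:error}
\Ld e-\Gd\tilde e=\rin\quad\text{in }\Omega,\qquad
2\bbw\tilde e=-\delta^{-2}\bK e-\rbd\quad\text{on }\pO,
\end{equation}
with the truncation errors
\[
\rin=\Ld u-\Gd\un-\bK f,\qquad
\rbd=\delta^{-2}\big(\bw u-\bK u\big)-2\bbw\un-\bbK f .
\]

Extend $u$ to $\RR^n$ so that $M:=\|u\|_{H^2(\RR^n)}\le C\|u\|_{H^2(\Omega)}$, and introduce the Taylor remainder
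\[
\rho(\x,\y)=u(\x)-u(\y)-(\x-\y)\cdot\nabla u(\y),\qquad \rho_\h(\y)=\rho(\y+\h,\y).
\]
We have
\begin{gather*}
\rho_\h=\int_0^1(1-t)\,\h\cdot\nabla^2u(\cdot+t\h)\h\dd t,\qquad
\nabla u(\cdot+\h)-\nabla u=\int_0^1\nabla^2u(\cdot+t\h)\h\dd t,\\
\nabla\rho_\h=\nabla u(\cdot+\h)-\nabla u-(\nabla^2u)\h .
\end{gather*}
Minkowski's inequality therefore gives, for $|\h|\le2\delta$,
\begin{equation}\label{eq:taylor}
\|\rho_\h\|_{L^2(\RR^n)}\le C\delta^2M,\qquad
\|\nabla u(\cdot+\h)-\nabla u\|_{L^2(\RR^n)}+\|\nabla\rho_\h\|_{L^2(\RR^n)}\le C\delta M .
\end{equation}

\begin{proposition}[Consistency]\label{prop:consistency}
The interior truncation error is
\begin{equation}\label{eq:rin}
\rin(\x)=\frac1{\delta^2}\int_\Omega\Rd\,\rho(\x,\y)\dd\y+\bK f(\x).
\end{equation}
Moreover, for all $p\in L^2(\Omega)$,
\begin{equation}\label{eq:consistency}
|\langle\rin,p\rangle|\le C\delta M E(p),\qquad \|\rbd\|_\partial\le C\delta^{-1/2}M .
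\end{equation}
\end{proposition}

\begin{proof}
For fixed $\delta$, and with $f=-\Delta u$, every term depends continuously on $u\in H^2(\RR^n)$. We may thus assume that $u$ is smooth. Green's formula and \eqref{eq:kernel} give
\[
\Gd\un(\x)=\frac1{\delta^2}\int_\Omega\Rd\,(\x-\y)\cdot\nabla u(\y)\dd\y-2\bK f(\x),
\]
which proves \eqref{eq:rin}.

\emph{Interior error.} Write $\rho=\rho^a+\rho^s$, where
\[
\rho^a(\x,\y)=\tfrac12\big(\rho(\x,\y)-\rho(\y,\x)\big),\qquad
\rho^s(\x,\y)=\tfrac12(\x-\y)\cdot\big(\nabla u(\x)-\nabla u(\y)\big)
\]
are the antisymmetric and symmetric parts. Substituting $\h=\x-\y$ and using \eqref{eq:taylor}, we find
\begin{equation}\label{eq:rho}
\int_\Omega\int_\Omega\Rd\,\big(|\rho^a|^2+|\rho^s|^2\big)\dd\x\dd\y
=\int_\Omega\int_\Omega\Rd\,\rho^2\dd\x\dd\y\le C\delta^4M^2 .
\end{equation}
Accordingly, $\rin=r^a+r^s$ with $r^a=\delta^{-2}\int_\Omega\Rd\rho^a\dd\y$ and $r^s=\delta^{-2}\int_\Omega\Rd\rho^s\dd\y+\bK f$.

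By antisymmetry, the Cauchy--Schwarz inequality and \eqref{eq:rho},
\[
|\langle r^a,p\rangle|=\frac1{2\delta^2}\Big|\int_\Omega\int_\Omega\Rd\,\rho^a(\x,\y)\,(p(\x)-p(\y))\dd\x\dd\y\Big|\le C\delta ME(p).
\]
For the other part, \eqref{eq:rho} and \eqref{eq:ops} give $\|r^s\|\le CM$. By \eqref{eq:kernel},
\[
r^s(\x)=\int_\Omega\operatorname{div}_\y\Big[\bR(\x,\y)\big(\nabla u(\x)-\nabla u(\y)\big)\Big]\dd\y .
\]
This is zero for $\x\in\Omega\setminus\Omega_{2\delta}$, because $\bR(\x,\cdot)$ then has compact support in $\Omega$. Hence \eqref{eq:layer} gives
\[
|\langle r^s,p\rangle|\le CM\|p\|_{L^2(\Omega_{2\delta})}\le C\delta ME(p).
\]

\emph{Boundary error.} Let $\x\in\pO$. We have $u(\x)-u(\y)=(\x-\y)\cdot\nabla u(\x)-\rho(\y,\x)$. By \eqref{eq:kernel} and the divergence theorem, $\delta^{-2}\int_\Omega(\x-\y)\bR\dd\y=2\int_\pO\bbR\,\n(\y)\dd S_\y$. Therefore
\[
\rbd(\x)=-\frac1{\delta^2}\int_\Omega\bR\,\rho(\y,\x)\dd\y
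+2\nabla u(\x)\cdot\int_\pO\bbR\,\big(\n(\y)-\n(\x)\big)\dd S_\y-\bbK f(\x).
\]
The first term is bounded by $C\delta^{-n-2}\int_{|\h|\le2\delta}|\rho_\h(\x)|\dd\h$. Since $\|\rho_\h\|_\partial\le C\delta^{3/2}M$ by \eqref{eq:trace} and \eqref{eq:taylor}, its norm in $L^2(\pO)$ is at most $C\delta^{-1/2}M$. The second term is bounded by $C|\nabla u(\x)|$ because $\n$ is Lipschitz, so its norm is at most $CM$ by the trace theorem. The third has norm at most $C\delta^{-1/2}M$ by \eqref{eq:ops}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Test the first equation of \eqref{eq:error} with $e$ and use the second to eliminate $\tilde e$. By \eqref{eq:consistency}, \eqref{eq:Kp} and $1/\bbw\le C\delta$,
\[
E(e)^2=\langle\rin,e\rangle-\langle\rbd/\bbw,\bK e\rangle_\partial\le C\delta ME(e).
\]
Thus $E(e)\le C\delta M$, and $\|e\|\le C\delta M$ by \eqref{eq:poincare}. The second equation of \eqref{eq:error} now gives the estimate for the normal derivative,
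\[
\|\tilde e\|_\partial\le C\delta\big(\delta^{-3/2}E(e)+\|\rbd\|_\partial\big)\le C\delta^{1/2}M .
\]

It remains to bound $\nabla e$. By \eqref{eq:rin}, the first equation of \eqref{eq:error} reads
\[
\int_\Omega\Rd\,\big[e(\x)-e(\y)-\rho(\x,\y)\big]\dd\y=\delta^2\big(\Gd\tilde e+\bK f\big)(\x).
\]
The bracket is a finite sum of products $a(\x)g(\y)$ with $a\in H^1(\Omega)$ and $g\in L^2(\Omega)$. So we may differentiate using the product rule and \eqref{eq:mu}:
\begin{align*}
w_\delta(\x)\nabla e(\x)={}&\int_\Omega\Rd\,\big(\nabla u(\x)-\nabla u(\y)\big)\dd\y
+\delta^2\nabla\big(\Gd\tilde e+\bK f\big)(\x)\\
&-\int_{\{\h:\ \x-\h\in\Omega\}}\big[e(\x)-e(\x-\h)-\rho_\h(\x-\h)\big]\dd\mu(\h).
\end{align*}
Apply Minkowski's inequality in $\h=\x-\y$ to the two integrals, and recall that $\mu$ has total variation at most $C/\delta$. By \eqref{eq:taylor}, \eqref{eq:ops} and \eqref{eq:shift},
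\[
\|\nabla e\|\le C\delta M+C\big(\delta^{1/2}\|\tilde e\|_\partial+\delta\|f\|\big)+\frac C\delta\big(\delta E(e)+\delta^2M\big)\le C\delta M .
\]
The last assertion of the theorem follows from $H^2$ regularity.
\end{proof}

\begin{proof}[Proof of \eqref{eq:apriori}]
For $b=0$ and $f\in L^2(\Omega)$, we have $\|u_\delta\|_{H^1(\Omega)}\le\|u\|_{H^1(\Omega)}+\|e\|_{H^1(\Omega)}\le C\|f\|$.
\end{proof}

\begin{remark}
For the eigenvalue problem, \cite{WS} uses the variant of \eqref{eq:model} with $\bbK f$ replaced by $0$. This change only removes the last term of $\rbd$, which we estimated separately. So both theorems hold for that variant when $\delta\le\delta_0$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the well-posedness and the convergence rates of the model \eqref{eq:model} from a translation estimate and a first order Taylor formula. The argument works on $C^2$ domains in any dimension and needs only $u\in H^2(\Omega)$. The Dirichlet condition enters through the boundary layer estimate \eqref{eq:layer}. The Robin model of \cite{WS} has a weaker boundary energy and is not treated here.

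\appendix

\section{Proof of the main results for large horizons}\label{app:large}

The theorems of \cite{WS} are stated without an upper bound on $\delta$ and proved for small $\delta$. For completeness, we check the range $\delta>\delta_0$. In this range $w_\delta$, $\bw$ and $\bbw$ all lie between $c\delta^{-n}$ and $C\delta^{-n}$, and the definition of the energy gives
\[
D(\delta_0)+\delta^{2n}\|\bK p\|_\partial^2\le C\delta^{n+2}E(p)^2 .
\]

Cover $\Omega$ by finitely many sets $U_i=\Omega\cap B(\x_i,\delta_0/4)$ with $\x_i\in\Omega$, and let $m_i$ be the mean of $p$ over $U_i$. If $U_i$ meets $U_j$, Jensen's inequality bounds $\|p-m_j\|_{L^2(U_i)}^2$, and hence $|m_i-m_j|^2$, by $CD(\delta_0)$. Since $\Omega$ is connected, $\|p-m_1\|^2\le CD(\delta_0)$. The identity $\bw m_1=\bK p-\bK(p-m_1)$ on $\pO$ gives $|m_1|\le C\delta^n\|\bK p\|_\partial+C\|p-m_1\|$. Hence
\begin{equation}\label{eq:large}
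\|p\|^2\le C\delta^{n+2}E(p)^2 .
\end{equation}
Existence, uniqueness and $u_\delta\in H^1(\Omega)$ now follow as in Section~\ref{sec:wellposed}.

Put $N=\|f\|+\|b\|_\partial$. Since $\bar R$ and $\bar{\bar R}$ are Lipschitz, we have, uniformly for $\x,\y\in\overline\Omega$ and $\z\in\pO$,
\[
\bR(\x,\y)=\alpha_n\delta^{-n}\big(\bar R(0)+O(\delta^{-2})\big),\qquad
\frac{\bbR(\z,\y)}{\bbw(\z)}=\frac1{S(\pO)}+O(\delta^{-2}).
\]
The leading parts $\pm\alpha_n\delta^{-n}\bar R(0)\int_\Omega f$ of the two terms containing $f$ in \eqref{eq:A} therefore cancel, and $\|F\|\le C\delta^{-n-2}N$. From $E(u_\delta)^2=\langle F,u_\delta\rangle$, \eqref{eq:large} and \eqref{eq:v}, we get $\|u_\delta\|+\|v_\delta\|_\partial\le CN$.

Only the ball $|\h|\le\operatorname{diam}\Omega$ contributes to \eqref{eq:mu}, and $\mu$ has total variation at most $C\delta^{-n}$ there. Also $|\nabla_\x\bR|\le C\delta^{-n-2}$ on $\overline\Omega\times\overline\Omega$. Differentiating \eqref{eq:solved} thus gives $\|w_\delta\nabla u_\delta\|\le C\delta^{-n}N$, and so
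\[
\|u_\delta\|_{H^1(\Omega)}+\|v_\delta\|_\partial\le CN .
\]
This contains \eqref{eq:apriori}. In the setting of Theorem~\ref{thm:convergence} we have $N\le C\|u\|_{H^2(\Omega)}$, so both error bounds follow from the triangle inequality and $\delta>\delta_0$. \qed

\end{document}
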